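\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{From Volume Preservation to Rigidity\\ for Degenerate Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Radon partition of $n+2$ points in general position in $\R^n$ divides the $k$-simplices they span into two families. Suppose that the volumes in one family may only decrease and those in the other may only increase. Zhang proved that every small smooth motion then preserves all these volumes, both in $\R^n$ and, under a sign condition, in higher dimensions. He asked whether the motion must be rigid. We prove that it must, for every configuration and every $k$ with $1\le k\le n-1$. This range is optimal. In spherical and hyperbolic geometry we obtain the same conclusion for any configuration in a projective chart and all curvatures outside a discrete set. We also show that every Euclidean $m$-simplex is determined, up to finitely many possibilities, by the volumes of its $k$-faces when $k\le m-3$ and $(k,m)\ne(2,5)$.
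\end{abstract}

\section{Introduction}

\subsection{Main results and motivations}

Let $M^d$ be a Euclidean, spherical or hyperbolic space. A \emph{degenerate $(n+1)$-simplex} is a set $\bA=\{A_1,\dots,A_{n+2}\}$ in a subspace $M^n\subset M^d$ such that any $n+1$ of the points span a non-degenerate simplex. Its vertices satisfy a dependence $\sum\alpha_iA_i=0$, unique up to a factor, with all $\alpha_i\neq0$. The dependence is affine in the Euclidean case and linear in the other two.

For $1\le k\le n$, Zhang \cite{Z1} studied the framework $G_{n,k}$ in which the volume of a $k$-face $F$ may not increase if $\prod_{A_i\in F}\alpha_i<0$, and may not decrease otherwise. Reversing all these inequalities gives $G'_{n,k}$. He also defined invariants $c_j=c_j(\alpha^j)$ of $\bA$. In the Euclidean case $c_j$ is the $j$-th elementary symmetric function of the eigenvalues of $\sum\alpha_iA_iA_i^T$. If $d=n$, we call both frameworks \emph{admissible}. If $d>n$, we call $G_{n,k}$ admissible when $c_{k-1}>0$, and $G'_{n,k}$ admissible when $c_{k-1}<0$.

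\begin{theorem}[{Zhang \cite[Theorems 1.3 and 1.4]{Z1}}]\label{thm:Z}
Let $\bA(t)$, with $\bA(0)=\bA$, be a smooth motion in $M^d$ along which the volume of each $k$-face is monotone in the direction allowed by an admissible framework. Then, for small $t\ge0$, these volumes are constant and $\bA(t)$ lies in an $n$-dimensional subspace.
\end{theorem}

For $k\geq2$ this does not prevent $\bA$ from changing its shape. Whether the motion must be rigid was left open in \cite[Section 2.12]{Z1}. We answer this question in Euclidean space. Call a framework \emph{rigid} in $M^d$ if every configuration that is sufficiently close to $\bA$ and satisfies the volume inequalities is congruent to $\bA$.

\begin{theorem}[Main Theorem 1]\label{thm:1}
Let $\bA$ be any degenerate Euclidean $(n+1)$-simplex, let $d\ge n$, and let $1\le k\le n-1$. Whenever $G_{n,k}$ or $G'_{n,k}$ is admissible, it is rigid in $\R^d$.
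\end{theorem}

The hypotheses cannot be dropped. For $k=n\ge2$, volume preserving affine maps give non-rigid motions. If one vertex lies inside the simplex spanned by the others, lifting it perpendicularly is a non-rigid motion of one of the two frameworks in $\R^{n+1}$.

Theorem \ref{thm:1} comes from a finiteness theorem. All configurations are labelled, and general position in $\R^n$ means only that any $n+1$ of the points are affinely independent.

\begin{theorem}[Main Theorem 2]\label{thm:2}
Up to congruence, there are only finitely many
\begin{enumerate}
\item[(a)] configurations of $N\ge n+2$ points in general position in $\R^n$ whose $k$-simplices have prescribed volumes, if $1\le k\le n-1$;
\item[(b)] non-degenerate Euclidean $m$-simplices whose $k$-faces have prescribed volumes, if $1\le k\le m-3$ and $(k,m)\ne(2,5)$.
\end{enumerate}
\end{theorem}

For the other geometries, equip $\{x\in\R^n:1+\kappa|x|^2>0\}$ with the metric
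\[
g_\kappa=\frac{|dx|^2}{1+\kappa|x|^2}-\frac{\kappa(x\cdot dx)^2}{(1+\kappa|x|^2)^2}.
\]
It has constant curvature $\kappa$, and its geodesics are straight lines. A degenerate simplex $\bA\subset\R^n$ thus gives a degenerate simplex $\bA_\kappa$ for each $\kappa$ in $\mathcal I=(-1/\max|A_i|^2,\infty)$. Every degenerate simplex in hyperbolic space or in an open hemisphere arises in this way.

\begin{theorem}[Main Theorem 3]\label{thm:3}
For every degenerate $(n+1)$-simplex $\bA\subset\R^n$ there is a closed discrete subset $\mathcal E$ of $\mathcal I$, with $0\notin\mathcal E$, such that for $\kappa\in\mathcal I\setminus\mathcal E$, $d\geq n$ and $1\le k\le n-1$, every admissible framework on $\bA_\kappa$ is rigid in $M^d$.
\end{theorem}

We do not know whether $\mathcal E$ can always be taken to be empty.

\subsection{Strategy overview}

Theorem \ref{thm:Z} and the curve selection lemma reduce the inequalities to equalities. A non-rigid motion with constant volumes yields a complex algebraic curve of squared edge lengths. We exclude such a curve by finding a non-zero polynomial function on it that tends to zero at all its points at infinity.

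For $3\le k\le n-2$ it is enough to treat $k+4$ vertices at a time. After inversion of the Cayley--Menger matrix, the squared $k$-volumes become principal minors of order three, whatever $k$ is. The main work is to analyze how a symmetric matrix can degenerate while these minors remain comparable (Propositions \ref{prop:product} and \ref{prop:det}). Part of this analysis also covers $k=2$. For $k=n-1$ we use the dual degenerate simplex of \cite{Z2}.

\subsection{Historical works}

For $k=1$, Bezdek and Connelly \cite{BC} proved that $G_{n,1}$ is globally rigid in Euclidean space. For $k=n$, Zhang \cite{Z2} showed that a single volume constraint keeps the simplex degenerate if $c_{n-1}\ne0$.

For intermediate $k$, rigidity has been studied for generic configurations. Mohar and Rivin \cite{MR} proved that the codimension two volumes of a simplex are algebraically independent. Generic $k$-volume rigidity was developed by Lew, Nevo, Peled and Raz \cite{LNPR} and by Cruickshank, Jackson and Tanigawa \cite{CJT}. Special configurations can behave differently: Zhang \cite{Z3} constructed pseudo-Euclidean simplices that flex with constant codimension two volumes, and pseudo-Euclidean $5$-simplices that flex with constant areas of $2$-faces.

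Gaifullin \cite{G} emphasized the problem of finiteness for all simplices. He proved that for $m\ge6$ the areas of the $2$-faces leave only finitely many values for the volume of an $m$-simplex. Our use of valuations follows his work and that of Connelly, Sabitov and Walz \cite{CSW}. The degeneration behind Proposition \ref{prop:product}, a tetrahedron with faces of zero area and some vertices doubled, occurs in the examples of \cite{G,Z3}.

\section{Simplices with prescribed face volumes}

\subsection{Basic terminology}

Let $D=(d_{ij})$ be a symmetric $N\times N$ matrix with zero diagonal. Its Cayley--Menger matrix $C$ has indices $0,\dots,N$ and entries $C_{00}=0$, $C_{0i}=C_{i0}=1$ and $C_{ij}=-d_{ij}/2$. For non-empty $I\subset\{1,\dots,N\}$ put $v_I=-\det C_{\{0\}\cup I}$, and write $v=v_{\{1,\dots,N\}}$. If the $d_{ij}$ are squared Euclidean distances and $|I|=j+1$, then $v_I=(j!\,V_j)^2$, where $V_j$ is the volume of the simplex indexed by $I$. In particular $v_{\{i\}}=1$.

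\begin{theorem}\label{thm:complex}
Let $D^0$ be the squared distance matrix of $N$ Euclidean points, any $N-1$ of which are affinely independent. Let $X$ be the set of complex $D$ with $v_I(D)=v_I(D^0)$ for $|I|=k+1$ and $v_I(D)\ne0$ for all proper $I$. Put $X_0=X\cap\{v=0\}$.
\begin{enumerate}
\item[(a)] If $k\ge3$ and $N=k+4$, then $X$ is finite.
\item[(b)] If $k=2$, then $X$ is finite for $N=7$, and $X_0$ is finite for $N=6$.
\item[(c)] If $k\ge2$, $N=k+3$ and $D^0\in X_0$, then $X_0$ is finite.
\end{enumerate}
\end{theorem}

Let $\K$ be the field of complex Puiseux series, with its non-archimedean absolute value, which is trivial on $\C$. A \emph{unit} is an element of absolute value $1$. We write $a\approx b$ if $|a-b|<1$, and $a=O(\eps)$ if $|a|\le\eps$. For a vector or a form, $\|\cdot\|$ is the largest absolute value of a coefficient.

We use the following standard facts. If a constructible subset of a complex affine space is infinite, it contains all but finitely many points of some closed irreducible curve $Z$. Each point at infinity of the normalization of $Z$ embeds $\C(Z)$ into $\K$ so that some coordinate has absolute value greater than $1$. We call these embeddings the \emph{poles} of $Z$. There is at least one pole. A polynomial $f$ with $|f|\le1$ at every pole is constant on $Z$, and if $|f|<1$ at every pole, then $f=0$ on $Z$.

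\subsection{Two estimates for symmetric matrices}

Call a symmetric $N\times N$ matrix $G$ over $\K$ \emph{uniform} if its principal minors of order three all have the same non-zero absolute value. Let $s_1\ge s_2\ge\cdots$ be the absolute values of its elementary divisors over the valuation ring. The largest absolute value of a minor of order $j$ is $s_1\cdots s_j$. Choose $t,\eta\in\K$ with $|t|=1/s_3$ and $|\eta|=s_3^2/(s_1s_2)$, and put
\[
[I|J]=\eta\,t^{|I|}\det G_{I,J},\qquad [I]=[I|I],\qquad x_i=[i],\qquad \eps=|[ijl]|.
\]
All these normalized minors, including $[\varnothing]=\eta$, have absolute value at most $1$. Thus $0<\eps\le1$.

\begin{proposition}\label{prop:product}
Let $G$ be uniform with $\eps<1$, $|\eta|<1$ and $|x_i|=1$ for all $i$. Suppose that $N\ge7$, or that $N=6$ and $\det G=0$. Then
\[
\prod_{|J|=4}\eps^{-3/2}\,|[J]|<1 .
\]
\end{proposition}

\begin{proposition}\label{prop:det}
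Let $G$ be uniform with $\eps<1$ and $N\ge7$, and suppose that its rows sum to zero. Then $|[J]|\le\eps^{(N-2)/2}$ for some set $J$ of $N-1$ indices.
\end{proposition}

The next three subsections prove these estimates. Theorem \ref{thm:complex} is deduced in Section \ref{sec:complex}.

\subsection{Frames}

Assume that $\eps<1$, and replace $G$ by $tG$. A \emph{frame} is a pair $\{i,j\}$ with $|[ij]|=1$.

Frames exist. Indeed, perform symmetric Gaussian elimination, pivoting on a diagonal entry of maximal absolute value among all entries if there is one, and otherwise on a principal $2\times2$ block containing a maximal entry. This produces principal minors that are maximal among all minors of their order, with orders increasing in steps of one or two. Order three is skipped because $\eps<1$, so order two occurs.

Given a frame, label it $\{1,2\}$, and multiply $\eta$ by a unit so that $[12]=1$. Taking the Schur complement gives
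\[
G_{ij}=\eta^{-1}\beta_{ij}+M_{ij},\qquad \beta_{ij}=\beta(u_i,u_j),\qquad u_i=(a_i,b_i).
\]
Here $\beta$ is the bilinear form with matrix $([i|j])_{i,j\le2}$, and $\det\beta=\eta$. Moreover $u_1=(1,0)$, $u_2=(0,1)$, $M_{1i}=M_{2i}=0$, and $M_{ij}=[12i|12j]$ for $i,j\ge3$. By Cramer's rule, $\|u_i\|\le1$. Hence the elementary divisors of $M$ are the remaining ones of $G$, and
\[
\max|M_{ij}|=1,\qquad |M_{ii}|=\eps\quad(i\ge3).
\]
Let $\Gamma$ be the graph formed by the pairs $ij$ with $|M_{ij}|=1$. It has at least one edge. From now on, \emph{edge} means edge of $\Gamma$.

Write $\ang{u,w}=\det(u,w)$, and for $i\ne j$ define the binary quadratic form
\[
q_{ij}(u)=2\ang{u_i,u}\ang{u_j,u}+M_{ij}\beta(u,u).
\]
Its determinant is $-\ang{u_i,u_j}^2+2\beta_{ij}M_{ij}+\eta M_{ij}^2$. Direct expansion gives
\begin{equation}\label{eq:small}
x_i=\beta_{ii}+\eta M_{ii},\quad [ij]=-\det q_{ij}+O(\eps),\quad [1i|1j]=b_ib_j+x_1M_{ij}.
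\end{equation}
Let $W_{ijl}$ be the value of $[ijl]$ after the diagonal of $M$ is replaced by zero. With sums over the cyclic permutations of $i,j,l$,
\begin{equation}\label{eq:W}
W_{ijl}=-\sum M_{ij}q_{ij}(u_l)+2\sum\beta_{ij}M_{il}M_{jl}+2\eta M_{ij}M_{il}M_{jl}.
\end{equation}
Since $[ijl]=W_{ijl}+\sum M_{ll}[ij]+O(\eps^2)$, uniformity gives
\begin{equation}\label{eq:U}
|W_{ijl}|\le\eps,\quad\text{with equality if $\{i,j,l\}$ contains no frame.}
\end{equation}
For $l=1,2$ we have $M_{ll}=0$, and the same expansion gives, for distinct $i,j\ge3$,
\begin{align}
|2b_ib_jM_{ij}+x_1M_{ij}^2|&\le\eps,\quad\text{with equality if }b_i\approx b_j\approx0,\label{eq:b}\\
|2a_ia_jM_{ij}+x_2M_{ij}^2|&\le\eps,\quad\text{with equality if }a_i\approx a_j\approx0.\label{eq:a}
\end{align}
Consequently, for all $i,j$,
\begin{equation}\label{eq:size}
|x_1M_{ij}|\le\max\bigl(|b_ib_j|,\sqrt{\eps|x_1|}\bigr).
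\end{equation}

Partition the indices into four sets:
\begin{align*}
P&=\{i:|a_i|=1>|b_i|\},& Q&=\{i:|b_i|=1>|a_i|\},\\
R&=\{i:|a_i|=|b_i|=1\},& L&=\{i:\|u_i\|<1\}.
\end{align*}
Then $1\in P$ and $2\in Q$. The pair $\{1,i\}$ is a frame exactly when $i\in Q\cup R$, and $\{2,i\}$ is a frame exactly when $i\in P\cup R$.

\begin{lemma}\label{lem:frame}
The following hold, as do the statements obtained by exchanging $1$ and $2$.
\begin{enumerate}
\item[(a)] For $i,j\in Q\cup R$, either $M_{ij}=O(\eps)$, or $x_1$ is a unit and $M_{ij}=-2b_ib_j/x_1+O(\eps)$. If $x_1$ is a unit, every edge lies in $Q\cup R$.
\item[(b)] If $|Q|\ge3$, then $|x_1|=1>|x_2|$ and $Q\setminus\{2\}$ is a clique of $\Gamma$.
\item[(c)] If all $x_i\approx0$ and $R\ne\varnothing$, then $\|\beta\|<1$ and $M_{ij}=O(\eps)$ for all $i,j\notin L$.
\item[(d)] Suppose that $x_1$, $x_2$, and $x_i$ for every end $i$ of an edge, are units. Then the edges form a complete multipartite graph on $R$, and $M_{ij}=O(\eps)$ for all other $i,j\notin L$. Also $b_i=O(\eps)$ for $i\in P$.
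\end{enumerate}
\end{lemma}

\begin{proof}
(a) Factor the expression in \eqref{eq:b} as $M_{ij}(2b_ib_j+x_1M_{ij})$. If $b_ib_j$ is a unit, then either the second factor or $x_1M_{ij}$ is a unit, which gives the two alternatives. If $x_1M_{ij}$ is a unit, so is $b_ib_j$.

(b) For distinct $i,j\in Q\setminus\{2\}$, equality in \eqref{eq:a} excludes $M_{ij}=O(\eps)$. By (a), $x_1$ and $M_{ij}$ are units. Now \eqref{eq:a} gives $x_2\approx0$.

(c), (d) In (c), the quadratic form $\beta$ is small at $u_1$, $u_2$ and $u_l$ for $l\in R$, so $\|\beta\|<1$. In (d), all edges lie in $R$ by (a). In both cases $|P|,|Q|\le2$ by (b). Thus (a) gives the asserted bounds on $M$, except for a possible pair $i\in P\setminus\{1\}$, $j\in Q\setminus\{2\}$. For this pair and $l\in R$ we have $W_{ijl}=-M_{ij}q_{ij}(u_l)+O(\eps)$. The factor $q_{ij}(u_l)$ is a unit, because $M_{ij}\beta_{ll}\approx0$. So $M_{ij}=O(\eps)$.

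For any edge $ij$, \eqref{eq:b} and \eqref{eq:a} show that
\begin{equation}\label{eq:q}
q_{ij}(a,b)=\lambda ab+O(\eps)a^2+O(\eps)b^2,\qquad \lambda a_ib_i\approx q_{ij}(u_i)\approx M_{ij}x_i
\end{equation}
for some $\lambda$. In (d), $\lambda$ is therefore a unit. If $l\notin L$ is joined to neither $i$ nor $j$, then $W_{ijl}=-M_{ij}q_{ij}(u_l)+O(\eps)$, so $a_lb_l=O(\eps)$. This gives the last assertion. It also shows that every element of $R$ is joined to an end of every edge, so the graph on $R$ is complete multipartite.
\end{proof}

\subsection{Proof of Proposition \ref{prop:product}}

Since all $x_i$ are units, $L=\varnothing$ in every frame, and every index belongs to a frame. By Lemma \ref{lem:frame}(b), each index fails to form a frame with at most one other index.

Fix a frame and apply Lemma \ref{lem:frame}(d). By part (a), every edge $ij$ satisfies $(a_i/b_i)(a_j/b_j)\approx x_2/x_1$. So two indices $i,l$ with a common neighbor satisfy $\ang{u_i,u_l}\approx0$.

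The graph $\Gamma$ has no triangle. On a triangle we would have $u_i\approx b_iu$ for a single vector $u$, and $M_{ij}\approx\mu b_ib_j$ with $\mu=-2/x_1$. As $\eta\approx0$, \eqref{eq:W} would give
\[
W_{ijl}\approx3\mu^2(b_ib_jb_l)^2\beta(u,u),
\]
which is a unit. Hence $R$ has exactly two parts. Two indices $i,l$ in the same part have $\ang{u_i,u_l}\approx M_{il}\approx0$, so they do not form a frame.

Thus $P$, $Q$ and the two parts of $R$ are four non-empty classes, none containing a frame. Each has at most two elements, so $N\le8$.

If a four-element set $J$ contains two elements of one class, label them $1,1'$ and label another element of $J$ as $2$. Then $\{1,2\}$ is a frame. In this frame $1'\in P$, so row $1'$ of $M$ is $O(\eps)$, and $[J]=O(\eps^2)$. For $N=6,7,8$ the number $T$ of sets $J$ meeting all four classes is $4,8,16$. The product is therefore at most $\eps^e$, where
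\[
e=\tfrac12\tbinom N4-2T=-\tfrac12,\ \tfrac32,\ 3,\quad\text{respectively.}
\]
This settles $N=7,8$.

For $N=6$, let $\{1,1'\}$ and $\{2,2'\}$ be the two-element classes, and use the frame $\{1,2\}$. The block of $M$ on $R$ has unit determinant. Its Schur complement on $\{1',2'\}$ is singular, since $\det G=0$, and differs from the block of $M$ on $\{1',2'\}$ by $O(\eps^2)$. So $[121'2']=O(\eps^3)$, which improves $e$ to $\frac12$. \qed

\subsection{Proof of Proposition \ref{prop:det}}

In any frame, the vanishing row sums give $\sum u_i=0$ and $\sum_jM_{ij}=0$. Hence $\Gamma$ has no vertex of degree one, and for every set $S$ of indices
\begin{equation}\label{eq:cut}
\sum_{i,j\in S}M_{ij}=\sum_{i,j\notin S}M_{ij}.
\end{equation}

\begin{lemma}\label{lem:unit}
Under the hypotheses of Proposition \ref{prop:det}, some $x_i$ is a unit.
\end{lemma}

\begin{proof}
Suppose that all $x_i\approx0$, and fix a frame. Then $|P|,|Q|\le2$.

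\smallskip\noindent\emph{Case 1: $R=\varnothing$.}
Since $\sum u_i=0$, we have $P=\{1,1'\}$ and $Q=\{2,2'\}$, so $|L|\ge3$. For $i\in L$ put $\mu_i=M_{1'i}$ and $\nu_i=M_{2'i}$.

Apply \eqref{eq:size} to the entries of row $i$ other than $\nu_i$. Since the row sums to zero, either $|x_1\nu_i|<|b_i|$ or $|x_1\nu_i^2|\le\eps$. In both cases \eqref{eq:b} for the pair $2',i$ gives the first two of the bounds
\[
|b_i\nu_i|,\quad |x_1\nu_i^2|,\quad |a_i\mu_i|,\quad |x_2\mu_i^2|\ \le\ \eps .
\]
The other two follow by symmetry. The equality cases of \eqref{eq:b} and \eqref{eq:a} read
\[
|2b_{1'}b_i\mu_i+x_1\mu_i^2|=\eps=|2a_{2'}a_i\nu_i+x_2\nu_i^2|.
\]
If $|\mu_i|\le|\nu_i|$, the first forces $|x_1\mu_i^2|=\eps$, and hence $|\mu_i|=|\nu_i|$. By symmetry, in all cases $|x_1|=|x_2|$ and
\[
|\mu_i|=|\nu_i|=r:=\sqrt{\eps/|x_1|}>\sqrt\eps,\qquad \|u_i\|\le\eps/r .
\]
For distinct $i,j\in L$ we now have $|b_ib_j|<\eps$, so equality in \eqref{eq:b} gives $|M_{ij}|=r$. The sum of row $1'$ gives $|M_{1'2'}|\le r$. Therefore $r=1$, $|x_1|=|x_2|=\eps$, and $\|u_i\|\le\eps$ on $L$.

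For three indices in $L$, $W_{ijl}=2\eta M_{ij}M_{il}M_{jl}+O(\eps^2)$. By \eqref{eq:U}, $|\eta|\le\eps$. Then $L$ contains no frame, so \eqref{eq:U} gives $|\eta|=\eps$. Since $\eta=x_1x_2-\beta_{12}^2$, we get $|\beta_{12}|=\sqrt\eps$. In $W_{1'2'i}$ the term $2\beta_{1'2'}\mu_i\nu_i$ now has absolute value $\sqrt\eps$, and all other terms are smaller. This contradicts \eqref{eq:U}.

\smallskip
In the two remaining cases $R\ne\varnothing$, so Lemma \ref{lem:frame}(c) applies. In particular $[ij]\approx\ang{u_i,u_j}^2$.

\smallskip\noindent\emph{Case 2: $R\ne\varnothing$, and $L$ contains an edge $ij$.}
By \eqref{eq:cut}, the sum of $M$ over $L\times L$ is $O(\eps)$, so $|L|\ge3$. For $l\ne i,j$ put
\[
\tilde u_l=u_l-(M_{jl}u_i+M_{il}u_j)/M_{ij}\approx u_l.
\]
Clearing $M_{il}$ and $M_{jl}$ by row and column operations in the determinant $W_{ijl}$ gives
\[
W_{ijl}=-M_{ij}\,q_{ij}(\tilde u_l)+2\,\frac{M_{il}M_{jl}}{M_{ij}}\det q_{ij}.
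\]
Take $l=1$, $l=2$ and some $l\in R$. The residues of the three vectors $\tilde u_l$ have distinct directions, so $\|q_{ij}\|\le\max(\eps,\|q_{ij}\|^2)$. As $\|q_{ij}\|<1$, it follows that $\|q_{ij}\|\le\eps$. For a third index $l\in L$ the same formula then gives $|W_{ijl}|<\eps$, contrary to \eqref{eq:U}.

\smallskip\noindent\emph{Case 3: $R\ne\varnothing$, and $L$ contains no edge.}
There is an edge $pi$ with $p\notin L$ and $i\in L$. The vertex $p$ has a second neighbor $j\in L$. Equality in \eqref{eq:b} for $i,j$ shows that
\[
\xi:=\max(\|u_i\|,\|\beta\|)>\eps.
\]
For $l\notin L$ put $\omega_l=(a_l,b_l,M_{li})$. Then $\sum_{l\notin L}\omega_l\approx0$. For distinct $l,h\notin L$, up to an error of absolute value less than $\eps$, $W_{lhi}$ equals
\[
-2\ang{u_l,u_h}\ang{u_i,w}-\beta(w,w),\qquad w=M_{li}u_h-M_{hi}u_l.
\]
This is $\Phi(\omega_l\times\omega_h)$ for a fixed ternary quadratic form $\Phi$ with $\|\Phi\|=\xi$. By \eqref{eq:U},
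\begin{equation}\label{eq:Phi}
|\Phi(\omega_l\times\omega_h)|\le\eps,\quad\text{with equality if }\omega_l\times\omega_h\approx0.
\end{equation}

The vectors $\omega_1,\omega_2,\omega_p$ form a basis over the valuation ring. Use coordinates in this basis, and the induced coordinates $n_0,n_1,n_2$ for cross products. By \eqref{eq:Phi},
\[
\Phi=\gamma_0n_1n_2+\gamma_1n_0n_2+\gamma_2n_0n_1+\textstyle\sum_s O(\eps)n_s^2 .
\]
Order the basis as $e_0,e_1,e_2$ so that $|\gamma_2|=\xi$.

Since $\sum\omega_l\approx0$, some vector $z=(z_0,z_1,z_2)$ among the $\omega_l$ with $l\ne1,2,p$ has $|z_0|=1$. Applying \eqref{eq:Phi} to $z,e_2$ gives $|z_1|\le\eps/\xi$. If $z_2\approx0$, then $z\times e_0\approx0$ and $|\Phi(z\times e_0)|<\eps$, which is impossible. So $z_2$ is a unit, and \eqref{eq:Phi} for $z,e_1$ gives $\gamma_1=O(\eps)$. In the same way there is a vector $z'$ among the $\omega_l$ with $|z_1'|=|z_2'|=1>|z_0'|$, and $\gamma_0=O(\eps)$. The coordinates $n_0,n_1$ of $z\times z'$ are units. Hence $|\Phi(z\times z')|=\xi>\eps$, a contradiction.
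\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
An index with unit $x_i$ is not in $L$, so it belongs to a frame. By Lemma \ref{lem:unit} we may thus assume that $x_1$ is a unit. By Lemma \ref{lem:frame}(a) and the row sums,
\begin{equation}\label{eq:nbr}
\sum_{j:\ ij\in\Gamma}b_j\approx0\qquad\text{for every }i.
\end{equation}
In particular, no component of $\Gamma$ is a clique on $m\ge2$ vertices. On such a component all $b_j$ would have the same residue, and $(m-1)b_j\approx0$.

\smallskip\noindent\emph{Step 1: we may assume that $x_2$ is a unit.}
Suppose that $x_2\approx0$. By \eqref{eq:a} and Lemma \ref{lem:frame}(a), every edge meets $Q'=Q\setminus\{2\}$. As no vertex has degree one, $|Q'|\ge2$, and $Q'$ is a clique by Lemma \ref{lem:frame}(b). By \eqref{eq:cut} the sum of $M$ over $Q'\times Q'$ is $\approx0$, so $|Q'|\ge3$. For three indices in $Q'$ we have $W_{ijl}\approx2\eta M_{ij}M_{il}M_{jl}$. Hence $\eta\approx0$, and so $\beta_{12}\approx0$. The clique $Q'$ is not a component, so there is $p\in R$. Then $x_p\approx x_1a_p^2$ is a unit, and we pass to the frame $\{1,p\}$.

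\smallskip\noindent\emph{Step 2: $x_i$ is a unit at every end of an edge.}
All edges now lie in $R$. By \eqref{eq:q}, if $x_i\approx0$ at one end of an edge $ij$, then $q_{ij}\approx0$ and $x_j\approx0$. This propagates through the component. The component is not a clique, so it has edges $ij$ and $il$ such that $jl$ is not an edge. By \eqref{eq:small}, neither $\{i,j\}$ nor $\{i,l\}$ is a frame. Lemma \ref{lem:frame}(b), applied to the frame $\{1,i\}$, shows that $[1ij|1il]$ is a unit. But Sylvester's identity and \eqref{eq:small} give
\[
x_1[1ij|1il]=[1i][1j|1l]-[1i|1l][1j|1i]\approx b_i^2b_jb_l-(-b_ib_l)(-b_ib_j)=0,
\]
a contradiction.

\smallskip\noindent\emph{Step 3: the indices outside $L$.}
Lemma \ref{lem:frame}(d) applies. Let $\rho\ge2$ be the number of parts of $R$. By \eqref{eq:nbr}, the sum of the $b_j$ over any $\rho-1$ parts is $\approx0$. Hence so is the sum over each single part, and each part has at least two elements. Since $\sum b_j=0$, we also get $\sum_{j\in Q}b_j\approx0$, so $Q=\{2,2'\}$. By symmetry $P=\{1,1'\}$. Therefore
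\begin{equation}\label{eq:count}
N\ge2\rho+4+|L|.
\end{equation}
Up to $O(\eps)$, the block of $M$ outside $L$ has entries $-2b_ib_j/x_1$ on the edges and zero elsewhere. The latter matrix has rank at most $\rho$. So every minor of order $m\ge\rho$ of this block of $M$ is $O(\eps^{m-\rho})$.

\smallskip\noindent\emph{Step 4: the indices in $L$.}
Let $j\in L$. Since $b_{1'}=O(\eps)$, equality in \eqref{eq:b} for $1',j$ gives $|M_{1'j}|=\sqrt\eps$. Then \eqref{eq:a} gives $|a_j|\le\sqrt\eps$. By symmetry $|b_j|\le\sqrt\eps$, and by \eqref{eq:size} the whole row $j$ of $M$ is $O(\sqrt\eps)$. Three indices in $L$ would contain no frame and have $W_{ijl}=O(\eps^{3/2})$, contrary to \eqref{eq:U}. Hence $|L|\le2$.

\smallskip
Obtain $J$ by deleting an index other than $1,2$, chosen from $L$ if $L\ne\varnothing$. Then $[J]$ is a principal minor of $M$ of order $N-3$. If $|L|\le1$, it is $O(\eps^{N-3-\rho})$. If $|L|=2$, expansion along the row and column of the remaining index of $L$ shows that it is $O(\eps\cdot\eps^{N-5-\rho})$. By \eqref{eq:count}, the exponent is at least $(N-2)/2$ in both cases.
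\end{proof}

\subsection{Proof of Theorem \ref{thm:complex}}\label{sec:complex}

\begin{proof}[Proof of (a)]
Suppose that $X$ is infinite. Take a curve $Z$ almost all of which lies in $X$, and consider one of its poles. If $v=0$ on $Z$, perturb $D$ over $\K$ so slightly that all $|v_I|$ with $I$ proper are unchanged, while
\begin{equation}\label{eq:perturb}
0<|v|\,|v_I|<1\qquad\text{for all proper }I.
\end{equation}
Let $G$ be the block of $C^{-1}$ with indices $1,\dots,N$. Its rows sum to zero. Jacobi's identity gives $\det G_J=v_{J^c}/v$ for $|J|<N$. For $|J|=3$ the numbers $v_{J^c}$ are units, so $G$ is uniform, and
\begin{equation}\label{eq:dual}
|v_{J^c}|=\eps^{-1}|t|^{3-|J|}\,|[J]| .
\end{equation}

We claim that $|t|^2\le\eps$ and $|t|<1$. If $\eps=1$, then \eqref{eq:dual} gives $|d_{ij}|\le|t|^{5-N}$, and some $|d_{ij}|>1$, so $|t|<1$. If $\eps<1$, apply \eqref{eq:dual} to the set $J$ of Proposition \ref{prop:det}. Since $v_{J^c}=1$, we obtain $|t|^{N-4}\le\eps^{(N-4)/2}$. This proves the claim.

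It follows that $|v_{\{i\}^c}|=|x_i|\,|t|^2/\eps\le1$ at every pole. So each $v_{\{i\}^c}$ is constant on $Z$, and this constant is non-zero by the definition of $X$. Consequently, at every pole,
\[
|x_i|=1\ \text{ for all }i,\qquad |t|^2=\eps<1,\qquad |v|=|t\eta|<1 .
\]
If $v$ were not identically zero on $Z$, no perturbation would have been made, and the last inequality would be a contradiction. Hence $v=0$ on $Z$, and \eqref{eq:perturb} holds at every pole.

For a frame $E$, \eqref{eq:dual} gives $|v_{E^c}|=1/|t|$. So $|\eta|=|v|\,|v_{E^c}|<1$. By \eqref{eq:dual} and Proposition \ref{prop:product}, the polynomial $\prod_{|J|=4}v_{J^c}$ has absolute value less than $1$ at every pole. It therefore vanishes on $Z$, contrary to the definition of $X$.
\end{proof}

\begin{proof}[Proof of (b)]
Again take a curve $Z$ and one of its poles. Put $H_{ij}=(d_{iN}+d_{jN}-d_{ij})/2$ and $G_{ij}=\delta^{-1}+H_{ij}$, where $\delta\ne0$. Then
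\[
\det G_I=\delta^{-1}v_I+\det H_I .
\]
Choose $|\delta|$ so small that $|\delta H_{ij}|<1$ and $|\det G_I|=|v_I/\delta|$ for all proper $I$. Then $G$ is uniform, and
\[
|v_I|=\eps^{-1}|t|^{3-|I|}\,|[I]|\qquad\text{for proper }I.
\]
If $v=0$, then $\det G=0$, because the last row of $H$ is zero.

If $\eps=1$, then $1<\max|d_{ij}|\le|t|$, so $|v_I|<1$ whenever $|I|=4$.

Suppose that $\eps<1$, and fix a frame. All $x_i$ have the same absolute value $\xi$. Moreover $\|\beta\|=\xi$ and $|\eta|=|\det\beta|<\xi^2$. By \eqref{eq:small}, $|\beta_{ii}|=\xi$, so $L=\varnothing$. If $\xi<1$, then Lemma \ref{lem:frame}(b) gives $R\ne\varnothing$, and Lemma \ref{lem:frame}(c) gives $M=O(\eps)$, which is false. So $\xi=1$, and $v_{\{i\}}=1$ gives $|t|^2=\eps$. Thus $|v_I|=\eps^{-3/2}|[I]|$ for $|I|=4$, and Proposition \ref{prop:product} applies.

In either case $\prod_{|I|=4}v_I$ has absolute value less than $1$. This holds at every pole, so the product vanishes on $Z$, a contradiction.
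\end{proof}

\begin{proof}[Proof of (c)]
Put $n=N-2$. A point of $X_0$ is realized by points $A_1,\dots,A_N$ in general position in $\C^n$, with the standard bilinear form. Let $\alpha$ be their affine dependence. By Cramer's rule, $v_{\{j\}^c}=\gamma\alpha_j^2$ for some $\gamma\ne0$.

For $i\neq j$, let $\varphi_{ij}$ be the affine function equal to $1/\alpha_i$ at $A_i$, to $-1/\alpha_j$ at $A_j$, and to $0$ at the other points. These functions span all affine functions. They satisfy $\varphi_{ij}+\varphi_{jl}=\varphi_{il}$ and $\sum_{i\ne j}\alpha_i\varphi_{ij}=1$. Hence $\nabla\varphi_{ij}=B_i-B_j$ for points $B_i$ that span $\C^n$ affinely and have the same dependence $\alpha$. This is the dual simplex of \cite{Z2}. The formula for volume in terms of base and height gives
\begin{equation}\label{eq:w}
w_{ij}:=v_{\{i,j\}^c}=\gamma\alpha_i^2\alpha_j^2\Delta_{ij},\qquad \Delta_{ij}=(B_i-B_j)^2 .
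\end{equation}
Put $w_{ii}=0$. The matrix $w$ is the same for all points of $X_0$.

It suffices to show that there are finitely many $\alpha$ up to a factor. Indeed, $\alpha$ fixes the configuration affinely. Then \eqref{eq:w} fixes the dual metric, and hence $D$, up to a scalar, for which $w$ leaves finitely many choices.

The squared distance matrix of two or more affinely independent real points is non-singular, being negative definite on the hyperplane $\sum z_i=0$ and positive at $\mathbf 1=(1,\dots,1)$. Applying this to the dual of the real configuration $D^0$, we see that all principal minors of $w$ of orders $2,\dots,N-1$ are non-zero.

For every point of $X_0$ we have $\Delta\alpha=\sigma\mathbf 1$, where $\sigma=\sum\alpha_jB_j^2$. With $y_i=1/\alpha_i$, this becomes
\begin{equation}\label{eq:y}
y_i^2\,(wy)_i=\gamma\sigma\qquad(1\le i\le N).
\end{equation}

Suppose first that $w$ is singular, so that $\Delta z=0$ for some $z\ne0$. If $\sigma\ne0$, then $\sum z_i=0$, and $\Delta z=0$ further implies $\sum z_iB_i=0$. Thus $z$ is a multiple of $\alpha$, which forces $\sigma=0$. So $\sigma=0$ in any case, and $y$ spans the one-dimensional kernel of $w$.

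Suppose now that $w$ is non-singular. Then $\sigma\ne0$, and we can scale $y$ so that the right side of \eqref{eq:y} is $1$. If this system has infinitely many solutions, take a pole of a curve of solutions. Let $T=\max|y_i|>1$ and $I=\{i:|y_i|=T\}$. For $i\in I$ we have $|(wy)_i|=T^{-2}$. Hence the leading coefficients of $(y_i)_{i\in I}$ form a kernel vector of the principal submatrix $w_I$, and so $|I|=1$. For $j\notin I$ we then have $|(wy)_j|=T$, so $|y_j|=T^{-1/2}$. Therefore
\[
|y_1\cdots y_N|=T^{(3-N)/2}<1
\]
at every pole. The product vanishes on the curve, contradicting \eqref{eq:y}.
\end{proof}

\section{Rigidity of $G_{n,k}$ and $G'_{n,k}$}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The case $k=1$ is trivial. For $k\ge2$ it is enough to place each pair of points in a subset to which Theorem \ref{thm:complex} applies, since each distance then has finitely many possible values. In (a), use subsets of
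\begin{itemize}
\item $k+3$ points, if $k=n-1$;
\item $k+4$ points, if $3\le k\le n-2$;
\item six points, if $k=2$ and $n=4$;
\item seven points, if $k=2$ and $n\ge5$.
\end{itemize}
In the first and third cases $v=0$ on these subsets. In (b), use $k+4$ points if $k\ge3$, and seven points if $k=2$.
\end{proof}

\begin{remark}\label{rem:complex}
The same argument applies to configurations in $\C^n$ close to a given real configuration in general position. Those with the same squared $k$-volumes as the real one have only finitely many squared distance matrices.
\end{remark}

\begin{lemma}\label{lem:reduce}
In any of the three geometries, suppose that every configuration in $M^n$ close to $\bA$ and with the same $k$-volumes is congruent to $\bA$. Then every admissible framework $G_{n,k}$ or $G'_{n,k}$ on $\bA$ is rigid in $M^d$.
\end{lemma}

\begin{proof}
Near $\bA$, distances and $k$-volumes are real analytic functions of the vertices. So the configurations that satisfy the inequalities and are not congruent to $\bA$ form a semianalytic set. If $\bA$ lies in its closure, the curve selection lemma \cite{L1} gives an analytic path $\bA(t)$ that starts at $\bA$ and lies in this set for $t>0$. Each $k$-volume is analytic in $t$, so it is monotone for small $t$, necessarily in the allowed direction. By Theorem \ref{thm:Z}, the volumes are constant and $\bA(t)$ lies in an $n$-dimensional subspace. An isometry close to the identity moves this subspace onto $M^n$. Thus $\bA(t)$ is congruent to $\bA$ for small $t$, a contradiction.
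\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Configurations in $\R^n$ close to $\bA$ are in general position. Apply Theorem \ref{thm:2}(a) with $N=n+2$, and then Lemma \ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
It suffices to treat a fixed $k$. Let $\Sigma$ be the affine space of configurations $\bA'$ in which each $A_i'$ lies in the affine span of $A_1,\dots,A_i$. For each $\kappa\in\mathcal I$, every configuration close to $\bA$ is congruent, for $g_\kappa$, to a point of $\Sigma$ close to $\bA$. On the complexification $\Sigma_\C$, the Euclidean squared distances determine a configuration near $\bA$, since they determine its coordinates successively up to signs.

The $g_\kappa$-volume $V_F(\bA',\kappa)$ of a $k$-face $F$ is the integral, over a standard simplex, of the square root of a positive rational function. Hence
\[
\Psi(\bA',\kappa)=\bigl(\kappa,\,(V_F(\bA',\kappa))_F\bigr)
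\]
extends holomorphically to a neighborhood of $\{\bA\}\times\mathcal I$ in $\Sigma_\C\times\C$. By the Cartan--Remmert theorem \cite[Chapter V]{L2}, the points that are not isolated in their fiber of a holomorphic map form an analytic set. By Remark \ref{rem:complex}, this set for $\Psi$ does not contain $(\bA,0)$. It therefore meets the interval $\{\bA\}\times\mathcal I$ in a closed discrete set $\{\bA\}\times\mathcal E$. For $\kappa\notin\mathcal E$, Lemma \ref{lem:reduce} applies.
\end{proof}

\subsection{Related questions}

If all $k$-volumes are required to stay equal to their initial values, no sign condition is needed when $k\le n-2$ and $(n,k)\ne(4,2)$. In this range Theorem \ref{thm:complex} does not assume $v=0$, so $\bA$ is rigid under these equalities in every $\R^d$, even if $c_{k-1}=0$.

Finiteness in Theorem \ref{thm:2}(b) cannot be improved to uniqueness for any $k\ge2$, by the examples in \cite{MR} and \cite[Section 2.12]{Z1}.

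We leave two questions open. The first is whether Theorem \ref{thm:2}(b) holds for $(k,m)=(2,5)$. Its pseudo-Euclidean analogue is false \cite{Z3}, and the case is not needed for Theorem \ref{thm:1}. The second is whether Theorem \ref{thm:1} holds for every spherical and hyperbolic degenerate simplex. Theorem \ref{thm:3} omits a discrete set of curvatures for each $\bA$, as well as spherical configurations that lie in no open hemisphere.

\end{document}
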